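# Sharp control from the wings of the Bunimovich stadium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal growth of the constant in the Burq–Zworski estimate for the stadium as the control region shrinks to the wings. A normalized eigenfunction with eigenvalue $\lambda^2$ has norm at least $c\lambda^{-3/4}$ in the wings. In every stadium this order is attained by quasimodes of arbitrarily small width.

## 1. Introduction

This paper determines how small a quasimode of the stadium can be outside the central rectangle, and draws some consequences for control theory.

Fix $a>0$. Let $S$ be the stadium obtained by attaching two half-discs of radius $1$ to $R=(-2a,0)\times(-1,1)$, and put $\mathcal D=H^2(S)\cap H^1_0(S)$. For $0\le\delta\le a$ let
$$W_\delta=\{(x,y)\in S:\ x>-\delta\ \text{ or }\ x<-2a+\delta\}.$$
Thus $W=W_0$ is the union of the two wings. We write $\|\cdot\|_\omega$ for the norm of $L^2(\omega)$, and $\|\cdot\|=\|\cdot\|_S$.

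Using the rectangle as a black box, Burq and Zworski [BZ1, Theorems 3 and 3′], [BZ2] proved that for fixed $\delta>0$
$$\|u\|\le C_\delta\big(\|(\Delta+\lambda^2)u\|+\|u\|_{W_\delta}\big),\qquad u\in\mathcal D .$$
Our first result gives the dependence on $\delta$, down to $\delta=0$.

**Theorem 1.** *There is $C=C(a)$ such that for all $\lambda\ge1$, $0\le\delta\le a$ and $u\in\mathcal D$,*
$$\|u\|\le C\|(\Delta+\lambda^2)u\|+C(\delta+\lambda^{-1/2})^{-3/2}\|u\|_{W_\delta}.\tag{1.1}$$
*In particular, if $\|(\Delta+\lambda^2)u\|\le\|u\|/(2C)$, for instance if $u$ is an eigenfunction, then*
$$\|u\|_W\ge c\,\lambda^{-3/4}\|u\|.\tag{1.2}$$

Burq, Hassell and Wunsch [BHW] proved (1.2) with $\lambda^{-2}$ for eigenfunctions and with $\lambda^{-4}$ for $o(1)$ quasimodes. Hillairet and Marzuola [HM] obtained $\lambda^{-(5+8\varepsilon)/3}$ for eigenfunctions whose eigenvalue is at distance more than $\lambda^{-2\varepsilon}$ from the spectrum of $R$. For quasimodes of polynomially small width, Christianson [Ch] obtained $\lambda^{-2-\varepsilon}$ for a norm which includes two semiclassical derivatives.

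The next result shows that (1.1) is optimal, for every $a$ and for all $\delta$ at once.

**Theorem 2.** *For every $a>0$ there is a sequence $\lambda_l\to\infty$ with the following property. For each $\varepsilon>0$ there are $C_\varepsilon$ and $u_l\in\mathcal D$, $\|u_l\|=1$, such that for large $l$*
$$\|(\Delta+\lambda_l^2)u_l\|\le\varepsilon,\qquad \|u_l\|_{W_\delta}\le C_\varepsilon(\delta+\lambda_l^{-1/2})^{3/2},\quad 0\le\delta\le a.\tag{1.3}$$

Hence the last coefficient in (1.1) cannot be replaced by one of smaller order, however large the first constant is taken. A diagonal argument also gives, for any $\omega_l\to\infty$, normalized $o(1)$ quasimodes with $\|u_l\|_W\le\omega_l\lambda_l^{-3/4}$.

The existence of $o(1)$ quasimodes with $o(1)$ mass in the wings was left open in [BHW]. Li and Zworski [LZ] recently constructed them, without a rate, for almost every horizontal stretching of the stadium. Using Hassell's method [Ha], they also found concentrating eigenfunctions in those domains. Their almost everywhere statement does not cover circular wings.

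Theorem 1 has a short proof by duality in a layer of width $\lambda^{-1/2}$. For Theorem 2 we replace that layer by a model problem independent of $\lambda$. A bouncing ball mode radiates faster waves at the junction with a wing, and the difficulty is to remove them with a small error. We choose $\lambda_l$ so that these waves cross the rectangle with almost no change of phase. They then behave as in a disc, where they escape slowly enough to be cut off.

We also have two applications.

**Theorem 3.** (a) *There are $T,C>0$ such that*
$$\|(-\Delta)^{-3/8}u_0\|^2\le C\int_0^T\|e^{it\Delta}u_0\|_W^2\,dt,\qquad u_0\in L^2(S).$$
*With $\|u_0\|^2$ on the left, the estimate fails for every $T$.*

(b) *Dirichlet solutions of $(\partial_t^2-\Delta+\mathbf 1_W\partial_t)u=0$ satisfy*
$$\|\nabla u(t)\|+\|\partial_tu(t)\|\le C\langle t\rangle^{-2/3}\|(u,\partial_tu)|_{t=0}\|_{\mathcal D\times H^1_0},\qquad t\geq0,$$
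*and the exponent $2/3$ is optimal.*

The same decay rate is known for a damped strip in a torus or a square, by work of Nonnenmacher [AL, Appendix] and Stahn [St]. Damped waves in partially rectangular domains were studied in [BH].

The optimality in Theorem 2 concerns quasimodes. We do not determine the best exponent in (1.2) for exact eigenfunctions, nor the best loss in Theorem 3(a).

## 2. Preliminaries

We collect three elementary lemmas. The first is a quantitative form of the one dimensional estimate used in [BZ1, §6.3]. Let $I=(-2a,0)$ and $I_\delta=(-2a,-2a+\delta)\cup(-\delta,0)$.

**Lemma 2.1.** *Let $-v''-zv=f\in L^2(I)$, $z\in\mathbb R$, and $\rho=\langle z\rangle^{1/2}$. With constants depending only on $a$,*
$$\|v\|_I\lesssim\|f\|_I+|v(0)|+\rho^{-1}|v'(0)|,\qquad z\ge-1,\tag{2.1}$$
$$\|v\|_I\lesssim\|f\|_I+\rho^{-1/2}(|v(0)|+|v(-2a)|),\qquad z<-1,\tag{2.2}$$
$$\|v\|_I\lesssim\|f\|_I+\delta^{-3/2}\|v\|_{I_\delta},\qquad z\in\mathbb R,\ 0<\delta\le a.\tag{2.3}$$

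*Proof.* Let $z\ge-1$. Write $v=h+v_1$, where $h$ solves the homogeneous equation and $v_1(0)=v_1'(0)=0$. Duhamel's formula gives $|v_1(x)|\lesssim|x|^{3/2}\|f\|_I$. The quantity $|h|^2+\rho^{-2}|h'|^2$ has comparable values at any two points of $\bar I$. This proves (2.1).

Put $\ell=\min(\delta,\rho^{-1})$. Since $|z|\ell^2\le1$, scaling shows that $|h|^2+\ell^2|h'|^2\lesssim\ell^{-1}\|h\|_J^2$ on any interval $J$ of length $\ell$. We have $\rho^{-2}\lesssim\delta^{-2}\ell^2$. Summing over $\lfloor\delta/\ell\rfloor$ disjoint such intervals in $(-\delta,0)$ gives $\sup_I|h|^2\lesssim\delta^{-3}\|h\|^2_{(-\delta,0)}$. With the bound on $v_1$, this is (2.3).

Let $z<-1$. The solution with zero boundary values has norm at most $\|f\|_I$. The remaining homogeneous solution is bounded by $|v(0)|e^{-\sqrt{|z|}|x|}+|v(-2a)|e^{-\sqrt{|z|}(x+2a)}$, which gives (2.2). For (2.3), take a real $\chi\in C_c^\infty(I)$ equal to $1$ off $I_\delta$, with $|\chi'|\lesssim\delta^{-1}$, and use
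$$\|(\chi v)'\|_I^2+|z|\,\|\chi v\|_I^2=\operatorname{Re}\int\chi^2f\bar v+\|\chi'v\|_I^2.\qquad\square$$

The second lemma corrects an error in the boundary condition.

**Lemma 2.2.** *Let $\lambda\ge1$, $P=-\Delta-\lambda^2$ and $u^0\in H^2(S)$. There is $u\in\mathcal D$ with*
$$\|u-u^0\|+\lambda^{-1}\|P(u-u^0)\|\lesssim\|u^0\|_{\partial S}.$$

*Proof.* Let $(P-i\lambda)^{-1}$ be the Dirichlet resolvent, and let $v=(P-i\lambda)^{-1}F$. Then $\lambda\|v\|+\|\nabla v\|+\|Pv\|\lesssim\|F\|$. With $\mathbf x=(x+a,y)$, Rellich's identity reads
$$\int_{\partial S}(\mathbf x\cdot N)|\partial_Nv|^2=2\lambda^2\|v\|^2-2\operatorname{Re}\int_S Pv\;\mathbf x\cdot\nabla\bar v .$$
Since $\mathbf x\cdot N\ge1$, we get $\|\partial_Nv\|_{\partial S}\lesssim\|F\|$.

Put $u=(P-i\lambda)^{-1}(P-i\lambda)u^0$ and $w=u^0-u$. Then $Pw=i\lambda w$, and Green's formula gives $\int_SwF=-\int_{\partial S}u^0\partial_Nv$. As $F$ is arbitrary, $\|w\|\lesssim\|u^0\|_{\partial S}$. $\square$

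From now on $\xi_j=\sqrt{2\pi j}$ for $j\ge1$.

**Lemma 2.3.** *For any bounded interval $J$,*
$$\sum_j\xi_j^{-1}|\phi(\xi_j)|^2\lesssim\int_1^\infty(|\phi|^2+\xi^{-2}|\phi'|^2)\,d\xi,\tag{2.4}$$
$$\sum_j\xi_j^{-1}\Big|\int_0^\infty\langle X\rangle^2h(X)e^{-\xi_jX}dX\Big|^2\lesssim\|h\|^2_{(0,\infty)},\tag{2.5}$$
$$\Big\|\sum_j\alpha_je^{\pm i\xi_jX}\Big\|_J^2+\Big\|\langle X\rangle^2\sum_j\alpha_je^{-\xi_jX}\Big\|^2_{(0,\infty)}\le C_J\sum_j\xi_j|\alpha_j|^2.\tag{2.6}$$

*Proof.* For (2.4), apply Sobolev's inequality on each interval $[\xi_j,\xi_{j+1}]$, whose length is comparable to $\xi_j^{-1}$. The Laplace transform is bounded on $L^2(0,\infty)$, so that of $\langle X\rangle^2h$ is bounded in $H^1(1,\infty)$ by $\|h\|_{(0,\infty)}$. This gives (2.5). Finally, (2.6) is dual to (2.5) and to (2.4) applied to Fourier transforms of functions in $L^2(J)$. $\square$

## 3. From Cauchy data to resolvent estimates

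We prove a version of the case $\delta=0$ which allows a larger error in the wings.

**Theorem 1′.** *Let $E\in\mathbb R$, $\Lambda=\langle E\rangle^{1/2}$, $u\in\mathcal D$ and $f=(-\Delta-E)u$. Then*
$$\|u\|\le C\|f\|_R+C\Lambda^{3/4}\big(\|u\|_W+\Lambda^{-1}\|f\|_W\big).\tag{3.1}$$

Put $\mu_k=k\pi/2$ and $e_k(y)=\sin\mu_k(y+1)$, $k\ge1$. On $R$ write $u=\sum u_k(x)e_k(y)$, and similarly for $f$. Then $-u_k''-z_ku_k=f_k$ with $z_k=E-\mu_k^2$. Set
$$\rho_k=\langle z_k\rangle^{1/2},\qquad d_k=\max(\rho_k,\Lambda^{1/2}).$$
We have
$$|z_k|\le d_k^2,\qquad\Lambda\le d_k^2,\qquad\mu_k\le\sqrt2\,d_k^2.\tag{3.2}$$

Let $W^+$ be the right wing and $Y(x)=\sqrt{1-x^2}$. We use the adiabatic coordinate $y/Y(x)$ of [BSS], [HM] to build test functions, with a separate length scale for each mode.

**Lemma 3.1.** *For finitely supported sequences $A_k,B_k$ there is $v\in C^\infty(\overline{W^+})$, vanishing on the arc, such that*
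$$v(0,y)=\sum d_k^{-3/2}A_ke_k(y),\qquad\partial_xv(0,y)=\sum d_k^{-1/2}B_ke_k(y),$$
$$\Lambda\|v\|_{W^+}+\|(\Delta+E)v\|_{W^+}\lesssim\|(A,B)\|_{\ell^2}.$$

*Proof.* Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. Put $v(x,y)=w(x,y/Y(x))$, where
$$w(x,t)=\sum\phi_k(x)e_k(t),\qquad\phi_k(x)=d_k^{-3/2}(A_k+B_kd_kx)\chi(d_kx).$$
The Cauchy data are as claimed because $Y(0)=1$ and $Y'(0)=0$. By scaling,
$$\|x^m\phi_k^{(n)}\|_{(0,\infty)}\lesssim d_k^{\,n-m-2}(|A_k|+|B_k|).$$
With (3.2), this bounds $\Lambda\|v\|_{W^+}$.

For $x\le\frac12$ the chain rule gives
$$(\Delta+E)v=\sum(\phi_k''+z_k\phi_k)e_k+O(x^2)\,\partial_t^2w+O(x)\,\partial_x\partial_tw+O(1)\,\partial_tw .$$
Both $(e_k)$ and $(e_k'/\mu_k)$ are orthonormal systems. So the four terms are bounded by the $\ell^2$ norms of $|A_k|+|B_k|$ multiplied by, respectively,
$$1+|z_k|d_k^{-2},\qquad\mu_k^2d_k^{-4},\qquad\mu_kd_k^{-2},\qquad\mu_kd_k^{-2}.$$
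These factors are bounded by (3.2). $\square$

*Proof of Theorem 1′.* Green's formula on $W^+$ gives
$$\sum\big(d_k^{-3/2}A_ku_k'(0)-d_k^{-1/2}B_ku_k(0)\big)=\int_{W^+}\big(vf+u(\Delta+E)v\big).$$
Taking the supremum over $(A,B)$, we obtain
$$\sum\big(d_k^{-1}|u_k(0)|^2+d_k^{-3}|u_k'(0)|^2\big)\lesssim\|u\|_W^2+\Lambda^{-2}\|f\|_W^2.\tag{3.3}$$
The same estimate holds at $x=-2a$.

If $z_k\ge-1$, then $\rho_k\lesssim\Lambda$. Hence $d_k\lesssim\Lambda$ and $\rho_k^{-2}d_k^3\le\max(\rho_k,\Lambda^{3/2})\lesssim\Lambda^{3/2}$. If $z_k<-1$, we use $\rho_k^{-1}d_k\le\Lambda^{1/2}$. Squaring and summing (2.1) and (2.2), and inserting (3.3), gives (3.1). $\square$

*Proof of Theorem 1.* If $\delta\le\lambda^{-1/2}$, apply Theorem 1′. Otherwise, square and sum (2.3) over $k$. $\square$

## 4. A model for the junction

Let $\nu\in\pi(\mathbb N+\frac12)$ be large and $X=\nu^{1/2}x$. We shall look for quasimodes of the form
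$$e^{i\nu y}V(X,y)+e^{-i\nu y}V(X,-y).$$
This is the paraxial ansatz of resonator theory [FL]. To leading order, the equation and the boundary condition become
$$(2i\partial_y+\partial_X^2)V=0,\qquad e^{-iX_+^2/2}V(X,1)=e^{iX_+^2/2}V(X,-1),\tag{4.1}$$
where $X_+=\max(X,0)$.

For an interval $J$, let $\mathcal H(J)$ be the Hilbert space of $\varphi\in H^2(J)$ with $X\varphi'$ and $X^2\varphi$ in $L^2(J)$. Write $\mathcal H=\mathcal H(\mathbb R)$ and $\mathcal H_+=\mathcal H(0,\infty)$. The space $\mathcal H$ is preserved by multiplication by $e^{itX^2}$ and by the Fourier transform $\mathcal F\varphi(X)=(2\pi)^{-1/2}\int e^{-iXZ}\varphi(Z)\,dZ$.

**Proposition 4.1.** *For each $\varepsilon>0$ there is a solution $V$ of (4.1) on $\mathbb R\times[-1,1]$ such that $V\in C([-1,1]_y;\mathcal H(-2,\infty))$ and, for $X\le0$,*
$$V=p_0+g_0X+\sum_{j\ge1}V_j(X)e^{-i\pi jy}+\sum_{n\ge1}\tilde c_ne^{\xi_nX}e^{i\pi ny},\qquad V_j=p_j\cos\xi_jX+g_j\frac{\sin\xi_jX}{\xi_j}.\tag{4.2}$$
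*The coefficients satisfy*
$$\sum_{j\ge1}\big(\xi_j^3|g_j|^2+\xi_j^5|p_j|^2+\xi_j^5|\tilde c_j|^2\big)<\infty,\tag{4.3}$$
$$|g_0-1|^2+\sum_{j\ge1}|g_j|^2\le\varepsilon^2.\tag{4.4}$$

The proof occupies the rest of this section.

### 4.1. Reduction to an operator equation

For $\varphi\in\mathcal H$ put $r(\cdot,y)=e^{iy\partial_X^2/2}\varphi$, so that $r\in C([-1,1];\mathcal H)$. Define
$$p(y)=r(0,y),\qquad g(y)=\partial_Xr(0,y),\qquad m=r(\cdot,1)-r(\cdot,-1).$$
For $j\in\mathbb Z$ let $r_j=\frac12\int_{-1}^1re^{i\pi jy}dy$, and define $p_j,g_j$ in the same way. For $n\ge1$ let
$$c_n=\frac{g_{-n}-\xi_np_{-n}}{2\xi_n},\qquad\tilde c_n=\frac{g_{-n}+\xi_np_{-n}}{2\xi_n}.$$
Integration by parts in $y$ gives $r_j''+2\pi jr_j=-i(-1)^jm$. Hence, for $j,n\ge1$,
$$\begin{gathered}g_j\mp i\xi_jp_j=-i(-1)^j\int_{-\infty}^0m\,e^{\pm i\xi_jX}dX,\\ 2\xi_nc_n=-i(-1)^n\int_{-\infty}^0m\,e^{\xi_nX}dX,\qquad2\xi_n\tilde c_n=i(-1)^n\int_0^\infty m\,e^{-\xi_nX}dX.\end{gathered}\tag{4.5}$$

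Put
$$M\varphi=e^{-iX^2/2}r(X,1)-e^{iX^2/2}r(X,-1),\qquad K_n(X)=-2i(-1)^n\sin(X^2/2)e^{-\xi_nX},$$
and define $T:\mathcal H\to\mathcal H_+$ by
$$T\varphi=(M\varphi)|_{X>0}+\sum_{n\ge1}c_n(\varphi)K_n .$$
By (4.5), $|c_n|\lesssim n^{-1}\|\varphi\|_{\mathcal H}$. Also $\|K_n\|_{\mathcal H_+}\lesssim n^{-1/4}$. So the sum converges in operator norm and defines a compact operator.

The Schrödinger kernel $(2\pi iy)^{-1/2}e^{i(X-Z)^2/2y}$ gives
$$M\varphi=\mathcal F\big(e^{i\theta}\varphi-e^{-i\theta}\check\varphi\big),\qquad\theta(Z)=\frac{Z^2}2-\frac\pi4,\quad\check\varphi(Z)=\varphi(-Z).\tag{4.6}$$
Thus $\mathcal F^{-1}M$ is multiplication by $2i\sin\theta$ on even functions and by $2\cos\theta$ on odd functions.

**Lemma 4.2.** *Let $T\varphi=0$. Define $V$ by (4.2) for $X<0$, and by*
$$V=r+\sum_{n\ge1}c_ne^{-\xi_nX}e^{i\pi ny}\quad\text{for }X>0 .$$
*Then $V$ has all the properties in Proposition 4.1, except possibly (4.4).*

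*Proof.* Since $K_n(0)=K_n'(0)=0$, the equation $T\varphi=0$ gives $m(0)=m'(0)=0$. Hence $m_-=\mathbf 1_{X<0}m\in\mathcal H$. Applying (2.4) to $\xi^2\mathcal Fm_-(\pm\xi)$ and using (4.5), we get the part of (4.3) concerning $p_j$ and $g_j$. Two integrations by parts in (4.5), followed by (2.5), give $\sum\xi_n^5(|c_n|^2+|\tilde c_n|^2)<\infty$.

By (2.6), the series converge uniformly in $y$, in $\mathcal H_+$ and in $H^2(-L,0)$ for every $L$. The one-sided traces of $V$ and $\partial_XV$ at $X=0$ are therefore continuous in $y$. They have the same Fourier coefficients from both sides, because $p_{-n}+c_n=\tilde c_n$ and $g_{-n}-\xi_nc_n=\xi_n\tilde c_n$. So $V$ has the stated regularity and solves the differential equation across $X=0$.

The boundary condition in (4.1) follows from periodicity for $X<0$. For $X>0$ it is the equation $T\varphi=0$. $\square$

**Lemma 4.3.** *The range of $T$ is closed.*

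*Proof.* It suffices to construct a right inverse of $\varphi\mapsto(M\varphi)|_{X>0}$ modulo compact operators.

Extend $h\in\mathcal H_+$, boundedly and linearly, to $\tilde h\in\mathcal H$ supported in $[-1,\infty)$. Take a smooth partition $1=\chi_0+\chi_++\chi_-$, with $\chi_0$ supported in $(-1,1)$ and $\chi_\pm$ supported in $\pm Z>0$. Put $h_\bullet=\chi_\bullet\mathcal F^{-1}\tilde h$.

Neither $\sin\theta$ nor $\cos\theta$ vanishes on $[-1,1]$. So we can solve $M\varphi_0=\mathcal Fh_0$ exactly, by dividing the even and odd parts of $h_0$. For $\varphi=\varphi_0-e^{i\theta}\check h_++e^{-i\theta}h_-$, formula (4.6) gives
$$M\varphi=\tilde h-\int(k_++k_-)(X+X')\,\tilde h(X')\,dX',\qquad k_\pm(s)=\frac1{2\pi}\int e^{isZ\pm2i\theta(Z)}\chi_\pm(Z)\,dZ .$$
On the support of $\chi_\pm$ the phase has derivative $s+2|Z|$. Integration by parts shows that $k_\pm$ are smooth, and that all their derivatives decay rapidly as $s\to+\infty$. Since $X\ge0$ and $X'\ge-1$, the integral operator is compact on $\mathcal H_+$. $\square$

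### 4.2. Density of the Neumann data

Proposition 4.1 follows from Lemma 4.2 and the next lemma.

**Lemma 4.4.** *The sequences $(g_j(\varphi))_{j\ge0}$, with $\varphi\in\ker T$, are dense in $\ell^2$.*

*Proof.* Suppose that $q\in\ell^2$ and $\sum_{j\ge0}q_jg_j(\varphi)=0$ on $\ker T$. We must show that $q=0$.

This sum is a bounded functional on $\mathcal H$. By Lemma 4.3 it equals $\langle b,T\varphi\rangle$ for some $b\in\mathcal H_+'$; all pairings are bilinear. We regard $b$ as a tempered distribution supported in $[0,\infty)$. Then
$$\sum_{j\ge0}q_jg_j(\varphi)=\langle b,M\varphi\rangle+\sum_{n\ge1}\beta_nc_n(\varphi),\qquad\beta_n=\langle b,K_n\rangle=O(n^{-1/4}).\tag{4.7}$$
Let $B_e$ and $B_o$ be the even and odd parts of $\mathcal Fb$. The positive zeros of $\sin\theta$ are
$$Z_n=\sqrt{2\pi(n+\tfrac14)},\qquad n\ge0 .$$

*Step 1: even test functions.* Let $\varphi$ be an even Schwartz function. Then $g=0$ and $c_n=-p_{-n}/2$. The function
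$$p(y)=\int(2\pi iy)^{-1/2}e^{iZ^2/2y}\varphi(Z)\,dZ$$
is holomorphic in $\operatorname{Im}y<0$, and is bounded and continuous up to the real axis. So in the definition of $p_{-n}$ we may replace $[-1,1]$ by the lower unit semicircle $\Gamma$, oriented from $-1$ to $1$.

Put $\gamma(y)=\sum\beta_ne^{-i\pi ny}$. The sum of the absolute values of its terms is $O(|\operatorname{Im}y|^{-3/4})$, which is integrable on $\Gamma$. Hence (4.6) and (4.7) give
$$2i\sin\theta\;B_e=H,\qquad H(Z)=\frac14\int_\Gamma\gamma(y)(2\pi iy)^{-1/2}e^{iZ^2/2y}\,dy.\tag{4.8}$$
The function $H$ is entire.

*Step 2: odd test functions.* Let $\varphi$ be an odd Schwartz function. Then $p=0$ and $c_n=g_{-n}/(2\xi_n)$, so
$$\langle b,M\varphi\rangle=2\langle B_o,\varphi\cos\theta\rangle=\int_{-1}^1\Pi(y)g(y)\,dy,\tag{4.9}$$
where
$$\Pi=\frac12\sum_{j\ge0}q_je^{i\pi jy}-\frac14\sum_{n\ge1}\frac{\beta_n}{\xi_n}e^{-i\pi ny}\in L^2(-1,1).$$
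Suppose that $\varphi$ is supported near $\pm Z_n$. Differentiating the Schrödinger kernel gives
$$|g(y)|=c\,|y|^{-3/2}\Big|\int_0^\infty e^{i\omega/y}\varphi(\sqrt{2\omega})\,d\omega\Big|.$$
The substitution $s=1/y$ shows that $\|g\|_{(-1,1)}\lesssim\|\varphi\|_{H^{1/2}}$. Since $\cos\theta(Z_n)\ne0$, it follows that $\chi B_o\in H^{-1/2}$ for a cutoff $\chi$ equal to $1$ near $Z_n$ and with small support.

*Step 3: $H(Z_n)=0$.* Since $b$ is supported in $[0,\infty)$, the function $\mathcal F^{-1}(\chi(B_e+B_o))$ decays rapidly at $-\infty$. Likewise $\mathcal F^{-1}(\chi(B_e-B_o))$ decays rapidly at $+\infty$. Step 2 therefore gives $\chi B_e\in H^{-1/2}$.

On the other hand, (4.8) shows that near $Z_n$
$$B_e=\alpha\operatorname{p.v.}\frac1{Z-Z_n}+\alpha'\delta_{Z_n}+\text{a smooth function},$$
where $\alpha$ is a nonzero constant times $H(Z_n)$. The limits of $|\mathcal F^{-1}(\chi B_e)|$ at $\pm\infty$ are proportional to $|\alpha'\pm i\pi\alpha|$. Since $\int\langle X\rangle^{-1}dX$ diverges at both ends, $\alpha=\alpha'=0$. Thus $H(Z_n)=0$, and $B_e$ is smooth near $\pm Z_n$.

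*Step 4: conclusion.* By Lemma A in the Appendix, all $\beta_n$ vanish. Then (4.8) shows that $B_e$ is supported in $\{\pm Z_n\}$, where it is smooth. So $B_e=0$.

The distribution $b$ is now odd and supported in $[0,\infty)$, hence supported at $0$. It is continuous on $\mathcal H$, so $b=c\delta_0'$. By (4.9), the compactly supported distribution
$$\Pi\,\mathbf 1_{[-1,1]}+c(\delta_1-\delta_{-1})$$
annihilates $g(y)=(2\pi)^{-1/2}\int i\xi e^{-iy\xi^2/2}\mathcal F\varphi(\xi)\,d\xi$ for every odd Schwartz function $\varphi$. Its Fourier transform is entire and vanishes on a half-line, so the distribution is zero. Hence $\Pi=0$ and $q=0$. $\square$

## 5. From the model to quasimodes

We now prove Theorem 2. Put
$$\nu=(k+\tfrac12)\pi,\qquad\sigma=\frac\pi{2a},\qquad\lambda^2=\nu^2+\sigma^2,\qquad A=a\nu^{1/2},\qquad\tau=\nu^{-1/4}.$$
Dirichlet's approximation theorem gives $T_l\to\infty$ with $e^{iT_l\xi_j}\to1$ for every $j$. The numbers $A=A(k)$ tend to infinity and their gaps tend to zero. We can therefore choose $k=k_l\to\infty$ such that
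$$e^{iA\xi_j}\to1\quad\text{for every }j\ge1.\tag{5.1}$$
This defines $\lambda_l$. We work along this sequence and omit the index $l$.

Fix $\varepsilon\le\frac12$ and take $V$ from Proposition 4.1. Constants may depend on $V$, except for those denoted by $C_a$. Put
$$\eta_j=V_j'(-A)=\xi_jp_j\sin\xi_jA+g_j\cos\xi_jA,\qquad j\ge1 .$$
By (4.3), (4.4), (5.1) and dominated convergence,
$$\limsup\|\eta\|_{\ell^2}\le\varepsilon.\tag{5.2}$$

### 5.1. The construction

Let $\psi\in C_c^\infty(-1,1)$ be even and nonnegative, with integral $1$. Let $V^\tau$ be the convolution in $X$ of $V$ with $\tau^{-1}\psi(\cdot/\tau)$. It is a smooth solution of the differential equation in (4.1). Uniformly in $y$, it is bounded in $\mathcal H(-1,\infty)$ and satisfies
$$\|V^\tau-V\|_{(-1,\infty)}\lesssim\tau^2,\qquad\|\partial_yV^\tau\|_{(-1,\infty)}\lesssim1,\qquad\|\partial_y^2V^\tau\|_{(-1,\infty)}\lesssim\tau^{-2}.\tag{5.3}$$

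For $X\le-\tau$, the convolution preserves the form (4.2). It leaves $p_0+g_0X$ unchanged and multiplies $V_j$ by $\psi_j=\int\psi(s)\cos(\tau\xi_js)\,ds$. We have $|\psi_j|\le1$ and $\xi_j^{3/2}|\psi_j|\lesssim\tau^{-3/2}$. The last sum in (4.2) becomes a function $V_{\rm ev}^\tau$ which, with all its derivatives, is $O(e^X)$ for $X\le-1$. For $X\leq -1$ put
$$\Theta=V^\tau_{\rm ev}+\sum_{j\ge1}\psi_j\eta_j\frac{\sin\xi_j(X+A)}{\xi_j}e^{-i\pi jy}.$$
This function also solves the differential equation in (4.1), and it is $2$-periodic in $y$.

Choose a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Choose a smooth $\zeta$ equal to $1$ near $-a$ and to $0$ on $[-a/2,\infty)$. For $x\ge-a$ and $X=\nu^{1/2}x$, define
$$U=\nu^{-1/2}\big(\chi(\tau X)V^\tau-\zeta(x)\Theta\big)+\mathbf 1_{x<0}\,g_0\Big(\frac{\sin\sigma x}\sigma-x\Big),$$
$$u^0(x,y)=e^{i\nu y}U(x,y)+e^{-i\nu y}U(x,-y).$$
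The definitions of $\eta_j$ and $\sigma$ give $\partial_xU=0$ at $x=-a$. Even reflection across this line therefore extends $u^0$ to an element of $H^2(S)$.

Write $U=U_s+U_r$, where $U_s=\mathbf 1_{x<0}\,g_0\sigma^{-1}\sin\sigma x$. The $L^2(dx\,dy)$ norm of $U_r$ on $X\ge-1$ is $O(\nu^{-3/4})$. For $X\le-1$, Parseval's identity gives $\|U_r(x,\cdot)\|_{(-1,1)}\lesssim\nu^{-1/2}$. Consequently
$$\|u^0\|\to\frac{2\sqrt a\,|g_0|}\sigma\geq\frac{\sqrt a}\sigma,\qquad\|u^0\|_{W_\delta}\lesssim\delta^{3/2}+\nu^{-1/2}\delta^{1/2}+\nu^{-3/4}\lesssim(\delta+\nu^{-1/2})^{3/2}.\tag{5.4}$$

### 5.2. The interior error

Since $\partial_x^2+2i\nu\partial_y=\nu(\partial_X^2+2i\partial_y)$, we have
$$\begin{aligned}e^{-i\nu y}(\Delta+\lambda^2)(e^{i\nu y}U)={}&\partial_y^2U+\sigma^2U_r+\nu^{1/2}\big(2\tau\chi'\partial_XV^\tau+\tau^2\chi''V^\tau\big)\\&-\big(2\zeta'\partial_X\Theta+\nu^{-1/2}\zeta''\Theta\big).\end{aligned}$$
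We estimate the four terms in $L^2(dx\,dy)$.

* On $X\ge-1$ the first term is $O(\nu^{-3/4}\tau^{-2})=O(\nu^{-1/4})$, by (5.3). On $X\le-1$, Parseval's identity and (4.3) bound it by
$$C\nu^{-1/2}\Big(1+\sum_j\xi_j^8|\psi_j|^2\big(|p_j|^2+\xi_j^{-2}|g_j|^2\big)\Big)^{1/2}\lesssim\nu^{-1/2}\tau^{-3/2}=\nu^{-1/8}.$$
* The second term is $O(\nu^{-1/2})$.
* The third term is supported in $X\ge\tau^{-1}$. The weights in $\mathcal H$ show that it is $O(\nu^{1/4}\tau^2)=O(\nu^{-1/4})$.
* The fourth term is at most $C_a\|\eta\|_{\ell^2}+o(1)$.

By (5.2),
$$\limsup\|(\Delta+\lambda^2)u^0\|\le C_a\varepsilon.\tag{5.5}$$

### 5.3. The boundary error

By symmetry it suffices to consider the upper boundary with $x\ge-a$. It is the graph of $Y$, where we set $Y(x)=1$ for $x\le0$.

For $X\le-\tau$ the function $U$ is $2$-periodic in $y$. Since $e^{2i\nu}=-1$, the boundary value of $u^0$ vanishes there. It also vanishes for $X\ge2/\tau$. In the remaining interval it equals
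$$\nu^{-1/2}\chi(\tau X)\big(e^{i\nu Y}V^\tau(X,Y)+e^{-i\nu Y}V^\tau(X,-Y)\big).$$
We make three replacements in the bracket. Each changes it by $O(\nu^{-1/2})$ in $L^2(dX)$ on this interval.

1. Replace $V^\tau(X,\pm Y)$ by $V^\tau(X,\pm1)$. Here we use $0\le1-Y\le4\nu^{-1/2}$ and integrate the second bound in (5.3) in $y$.
2. Replace $V^\tau$ by $V$, using the first bound in (5.3).
3. Replace $\nu Y$ by $\nu-X_+^2/2$. The difference is $O(X^4/\nu)=O(\nu^{-1/2}X^2)$, and $X^2V(\cdot,\pm1)\in L^2(-1,\infty)$.

After these replacements the bracket is zero, by (4.1). Arc length is comparable to $dx=\nu^{-1/2}dX$ on this part of the boundary, so
$$\|u^0\|_{\partial S}\lesssim\nu^{-1/2}\nu^{-1/4}\nu^{-1/2}=\nu^{-5/4}.$$
Lemma 2.2 now gives $u\in\mathcal D$ with
$$\|u-u^0\|\lesssim\nu^{-5/4},\qquad\|(\Delta+\lambda^2)(u-u^0)\|\lesssim\nu^{-1/4}.$$
Thus (5.4) and (5.5) hold for $u$. Normalizing $u$, and replacing $\varepsilon$ by a small multiple of it depending only on $a$, gives (1.3). $\square$

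## 6. Applications

### 6.1. The Schrödinger equation

*Proof of Theorem 3(a).* We use the time Fourier transform argument of [BZ1, §§3, 5] with a weight. Let $u_0=\sum\alpha_n\phi_n$ be a finite sum of orthonormal eigenfunctions with eigenvalues $E_n$, and put $N^2=\sum\langle E_n\rangle^{-3/4}|\alpha_n|^2$.

Fix a nonzero $\psi\in C_c^\infty(0,1)$, and let $\hat\psi(s)=\int e^{its}\psi(t)\,dt$. For $T\ge1$ put
$$w(E)=\int e^{itE}\psi(t/T)e^{it\Delta}u_0\,dt=T\sum\alpha_n\hat\psi(T(E-E_n))\phi_n .$$
Peetre's inequality gives
$$\int\langle E\rangle^{-3/4}\|w\|^2dE\gtrsim TN^2,\qquad\int\langle E\rangle^{-3/4}\|(\Delta+E)w\|^2dE\lesssim T^{-1}N^2 .$$
Apply (3.1) to $w(E)$, square, multiply by $\langle E\rangle^{-3/4}$ and integrate. Plancherel's theorem yields
$$TN^2\lesssim T^{-1}N^2+\int_0^T\|e^{it\Delta}u_0\|_W^2\,dt .$$
For large $T$ the first term on the right is absorbed, and the estimate follows by density.

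The functions of Theorem 2 satisfy $\|e^{it\Delta}u_l\|_W\le|t|\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary, the estimate without loss fails for every $T$. $\square$

### 6.2. Damped waves

*Proof of Theorem 3(b).* Let $Q(\lambda)=-\Delta-\lambda^2+i\lambda\mathbf 1_W:\mathcal D\to L^2(S)$. We use the theorem of Borichev and Tomilov [BT], in the form given in [AL, Proposition 2.4]. If $Q(\lambda)$ is invertible for all real $\lambda$ and $0<\alpha\le1$, then the decay estimate with rate $\langle t\rangle^{-\alpha}$ is equivalent to $\|Q(\lambda)^{-1}\|_{L^2\to L^2}=O(|\lambda|^{1/\alpha-1})$ as $|\lambda|\to\infty$.

If $Q(\lambda)u=F$, taking imaginary parts gives
$$|\lambda|\,\|u\|_W^2\le\|F\|\,\|u\|.\tag{6.1}$$
With (3.1), this proves injectivity for $\lambda\ne0$, and hence invertibility by the Fredholm alternative. The operator $Q(0)$ is also invertible. For $|\lambda|\ge1$ the same two inequalities give
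$$\|u\|\lesssim\|F\|+|\lambda|^{3/4}\|u\|_W\lesssim\|F\|+|\lambda|^{1/4}\|F\|^{1/2}\|u\|^{1/2}.$$
So $\|Q(\lambda)^{-1}\|\lesssim|\lambda|^{1/2}$, which is the rate $2/3$.

For optimality take $\lambda^2=\mu_k^2+\sigma^2$ and $u=\sigma^{-1}\sin(\sigma x)e_k(y)$ on $R$. Continue $u$ symmetrically into the wings by Lemma 3.1, with $B_k=d_k^{1/2}$ as the only nonzero coefficient. Then $u\in\mathcal D$ and $\|u\|\gtrsim1$. The function $Q(\lambda)u$ is supported in $\overline W$ and has norm $O(\lambda^{1/4})$. Since $Q(\lambda)^*=Q(-\lambda)$, (6.1) gives
$$\lambda^{-1/2}\lesssim\|Q(\lambda)^{-1}\mathbf 1_W\|^2=\|\mathbf 1_WQ(-\lambda)^{-1}\|^2\le\lambda^{-1}\|Q(\lambda)^{-1}\| .$$
Hence $\|Q(\lambda)^{-1}\|\gtrsim\lambda^{1/2}$ along this sequence, and no faster rate holds. $\square$

## Appendix

We prove the uniqueness statement used in Lemma 4.4. The interplay of translations and the inversion $y\mapsto-1/y$ is familiar from the Fourier uniqueness theorems of Hedenmalm and Montes-Rodríguez [HMR] and of Radchenko and Viazovska [RV]. We do not use their results.

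**Lemma A.** *Let $\beta_n=O(n^{-1/4})$, $n\geq1$, and define $H$ by (4.8). If $H(Z_n)=0$ for all $n\ge0$, then $\beta_n=0$ for all $n$.*

*Proof.* On $\operatorname{Im}s>0$ put
$$F(s)=\sum_{n\ge1}\beta_ne^{i\pi ns},\qquad G(s)=(-is)^{-3/2}F(-1/s).$$
Both functions are $O((\operatorname{Im}s)^{-3/4})$.

Let $\omega=Z^2/2>0$. The substitution $s=1/y$ turns $H(Z)$ into a nonzero multiple of $\int G(s)e^{i\omega s}ds$, taken over the upper unit semicircle from $-1$ to $1$. The bound on $G$ allows us to deform this path to two vertical half-lines. We obtain
$$H(Z)=c\int_0^\infty\big(G(-1+it)e^{-i\omega}-G(1+it)e^{i\omega}\big)e^{-\omega t}dt,\qquad c\ne0 .$$

At $\omega_n=Z_n^2/2=\pi(n+\frac14)$ we have $e^{2i\omega_n}=i$. So the Laplace transform of $G(-1+it)-iG(1+it)$ vanishes at every $\omega_n$. This transform is bounded and holomorphic in $\operatorname{Re}\omega>\frac12$. Its zeros violate the Blaschke condition, since $\sum\omega_n^{-1}=\infty$, so it vanishes identically. By analytic continuation,
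$$G(s-1)=iG(s+1).$$

It follows that $F^4$ and $s^{-6}F^4(-1/s)=-G^4(s)$ are both $2$-periodic. The group $\Gamma(2)$ is generated by $-I$, by $s\mapsto s+2$, and by the conjugate of that translation under $s\mapsto-1/s$. Hence $F^4$ transforms with weight $6$ under $\Gamma(2)$. The product
$$\Phi=\prod_{g\in\Gamma(2)\backslash SL_2(\mathbb Z)}F^4|_6\,g$$
has six factors and transforms with weight $36$ under $SL_2(\mathbb Z)$.

Every factor is $O((\operatorname{Im}s)^{-3})$, because $(\operatorname{Im}s)^3|F^4(s)|$ is bounded. Two of the factors are $F^4(s)$ and $F^4(s+1)$, and each of these is $O(e^{-4\pi\operatorname{Im}s})$ at infinity. Thus $\Phi$ is a modular form vanishing to order at least $4$ in $e^{2\pi is}$. By the valence formula [Se, Chapter VII, §3], a nonzero modular form of weight $36$ vanishes at infinity to order at most $36/12=3$. So $\Phi=0$, and $F=0$. $\square$

## References

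[AL] N. Anantharaman and M. Léautaud, *Sharp polynomial decay rates for the damped wave equation on the torus*, with an appendix by S. Nonnenmacher, Anal. PDE 7 (2014), 159–214.

[BH] N. Burq and M. Hitrik, *Energy decay for damped wave equations on partially rectangular domains*, Math. Res. Lett. 14 (2007), 35–47.

[BHW] N. Burq, A. Hassell and J. Wunsch, *Spreading of quasimodes in the Bunimovich stadium*, Proc. Amer. Math. Soc. 135 (2007), 1029–1037.

[BSS] A. Bäcker, R. Schubert and P. Stifter, *On the number of bouncing ball modes in billiards*, J. Phys. A 30 (1997), 6783–6795.

[BT] A. Borichev and Y. Tomilov, *Optimal polynomial decay of functions and operator semigroups*, Math. Ann. 347 (2010), 455–478.

[BZ1] N. Burq and M. Zworski, *Geometric control in the presence of a black box*, J. Amer. Math. Soc. 17 (2004), 443–471.

[BZ2] N. Burq and M. Zworski, *Bouncing ball modes and quantum chaos*, SIAM Rev. 47 (2005), 43–49.

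[Ch] H. Christianson, *A non-concentration estimate for partially rectangular billiards*, arXiv:1305.4653.

[FL] A. G. Fox and T. Li, *Resonant modes in a maser interferometer*, Bell System Tech. J. 40 (1961), 453–488.

[Ha] A. Hassell, *Ergodic billiards that are not quantum unique ergodic*, with an appendix by A. Hassell and L. Hillairet, Ann. of Math. 171 (2010), 605–618.

[HM] L. Hillairet and J. L. Marzuola, *Nonconcentration in partially rectangular billiards*, Anal. PDE 5 (2012), 831–854.

[HMR] H. Hedenmalm and A. Montes-Rodríguez, *Heisenberg uniqueness pairs and the Klein–Gordon equation*, Ann. of Math. 173 (2011), 1507–1527.

[LZ] Z. Li and M. Zworski, *Bouncing-ball modes in ergodic billiards*, arXiv:2609.36501.

[RV] D. Radchenko and M. Viazovska, *Fourier interpolation on the real line*, Publ. Math. IHÉS 129 (2019), 51–81.

[Se] J.-P. Serre, *A Course in Arithmetic*, Springer, 1973.

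[St] R. Stahn, *Optimal decay rate for the wave equation on a square with constant damping on a strip*, Z. Angew. Math. Phys. 68 (2017).
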